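\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Fixed points of non-abelian $p$-groups]{Chern numbers and fixed points of non-abelian $p$-groups in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a congruence between the Chern numbers of a unitary manifold with an action of a finite $p$-group and those of the fixed set of a normal subgroup. It holds in every dimension, contains no normal bundle terms, and has a range of validity that is governed by the character degrees of the group. If $d$ is the least degree of a nonlinear irreducible character, it follows that the action on a $2n$-manifold has a fixed point whenever some Chern number with a factor $c_i$, $i>n-d+d/p$, is prime to $p$. This range is optimal for each group with $d>2$. The low-dimensional case of our theorem answers a question of Haution.
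\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite $p$-group $G$ act smoothly on a closed unitary (that is, stably almost complex) manifold $X$ of dimension $2n$, preserving the unitary structure. If $N$ is a normal subgroup of $G$, then the fixed set $X^N$ is again a unitary $G$-manifold, whose components may have different dimensions. A complex $G$-vector bundle $E$ over $X$ determines the bundle $E^N\to X^N$ of $N$-invariant vectors. For $N\neq 1$ we put
\[
d(G,N)=\min\{\dim V:\ V\text{ is an irreducible $G$-module, nontrivial on }N\},
\]
where all modules are complex. This number is a power of $p$. If $G$ is not abelian, then $d(G):=d(G,[G,G])$ is the least degree of a nonlinear irreducible character of $G$.

The Euler characteristics of $X$ and $X^G$ agree modulo $p$, and so an action on a manifold whose Euler characteristic is prime to $p$ has a fixed point. It is an old problem to find the other characteristic numbers with this property. It goes back to Conner and Floyd \cite{CF}, who studied the ideal of bordism classes that contain a $G$-manifold without fixed points. For abelian groups the answer is known by the work of Conner and Floyd, tom Dieck \cite{tD} and Floyd \cite{Fl}: \emph{every} Chern number that is prime to $p$ forces a fixed point (see also \cite{Br}). This is false for non-abelian groups, which can even act with exactly one fixed point (see \cite{ES}).

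The fixed point theorems that have since been found for non-abelian groups restrict the dimension. Haution \cite{H1} showed that the abelian statement holds for all $p$-groups acting on smooth projective varieties of dimension $n<p$. Gettig \cite{Ge} recently proved a smooth version for odd $p$ by index theory. In \cite{H2}, Haution used the computation of essential $p$-dimension by Karpenko and Merkurjev \cite{KM} to enlarge the range for projective varieties to $n<d(G)$, and he asked whether the same is true for almost complex manifolds. He also showed that the statement fails at $n=d(G)$, unless $d(G)=2$. Thus in larger dimensions only some of the Chern numbers can detect fixed points. Apart from the Euler characteristic, we know of no earlier result that exhibits such numbers for an arbitrary non-abelian $p$-group, even for complex projective varieties.

Our main theorem (Theorem \ref{Main}) has no restriction on the dimension. Its simplest form is the following. Let $d=d(G,N)$, and let $f$ be an integral polynomial in the Chern classes of $G$-bundles $\bE=(E_1,\dots,E_s)$, homogeneous of cohomological degree $2k$. Then
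\begin{equation}\label{simple}
\int_X c(X)\,f(\bE)\equiv\int_{X^N}c(X^N)\,f(\bE^N)\pmod p
\qquad\text{if } k<d-\frac dp,
\end{equation}
where $c$ denotes the total Chern class. For $f=1$ this is the congruence for top Chern numbers, which in the almost complex case are Euler characteristics. Unlike the usual localization formulas, (\ref{simple}) involves neither the normal bundle of $X^N$ nor the weights of the action. For every pair $(G,N)$ with $d>1$, the congruence fails for $k=d-d/p$ (Theorem \ref{Sharp}).

Taking $N=[G,G]$, we obtain a fixed point theorem (Corollary \ref{Chern}). If $d=d(G)$ and $X^G=\varnothing$, then
\begin{equation}\label{chernintro}
c_{i_1}c_{i_2}\cdots c_{i_r}[X]\equiv 0\pmod p\qquad\text{whenever } i_1>n-d+\frac dp .
\end{equation}
For every group with $d>2$ this bound is optimal in each dimension $n\geq d$, where $n$ is taken to be even if $p=2$. The full form of the theorem also covers certain numbers outside the range (\ref{chernintro}). In particular it covers all Chern numbers when $n<d$, and so the answer to Haution's question is positive.

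The proof proceeds along a central series of $G$, passing at each step to the fixed set of a central subgroup $Z$ of order $p$. The difficulty is that the normal bundle of $X^Z$ is twisted: it is equivariant for $G$ but not for $G/Z$. We show that twisted bundles contribute nothing in the stated range, and this takes two steps. First, the index of a Dirac operator coupled to a twisted bundle is divisible by $d$. We collect such indices in a polynomial and deduce that twisted Chern numbers are unchanged, to order $d$, by a translation of the Chern roots. Second, we show that polynomials with this invariance property have large weight. The second step produces the number $d-d/p$. Induction over central subgroups, together with the divisibility of twisted indices by $p$, appears in \cite{Ge}. The arithmetic in our first step is modeled on Karpenko's theorem \cite{Ka} on the degrees of cycles on Severi--Brauer varieties, which is the case of a single line bundle over a projective space.

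We determine the exact range of the congruences (\ref{simple}) and (\ref{chernintro}) for each group. We do not determine the whole Conner--Floyd ideal of a given group; see Remark \ref{notall}.

Section \ref{prelim} fixes the notation and recalls the localization formula and the abelian case. Section \ref{twisted} contains the index computation. The reduction formula and the main theorem are proved in Section \ref{mainsec}. In Section \ref{examples} we derive the applications, construct examples showing that the bounds are sharp, and treat oriented manifolds. The algebraic lemma on translation invariant polynomials is proved in the Appendix.

\section{Unitary $G$-manifolds and their Chern numbers}\label{prelim}

\subsection{A generating function}

Throughout, $G$ is a finite $p$-group. A \textbf{unitary $G$-manifold} is a closed smooth $G$-manifold $X$ with an invariant complex structure on $TX\oplus\mathbb{R}^{2j}$ for some $j$, where $G$ acts trivially on $\mathbb{R}^{2j}$. We assume that all components are even-dimensional. Dimensions of components and ranks of bundles are allowed to vary, and $\int_X$ evaluates the top degree part of a class on each component. If $N$ is normal in $G$, the decomposition into $N$-isotypical parts makes $X^N$ a unitary $G/N$-manifold, and it makes the normal bundle a complex $G$-bundle. From now on degrees are complex degrees, so that $c_i$ has degree $i$.

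Introduce variables $\beta_{i,j}$ for $0\le i\le s$ and $j\geq1$, where $\beta_{i,j}$ has \textbf{weight} $j$, and let
\[
B_i(x)=1+\sum_{j\geq1}\beta_{i,j}x^j .
\]
For complex $G$-bundles $\bE=(E_1,\dots,E_s)$ over $X$, define
\begin{equation}\label{Psi}
\Psi(X,\bE)=\int_X\ \prod_{x}\bigl(1+xB_0(x)\bigr)\ \prod_{i=1}^{s}\prod_{y}B_i(y)\ \in\Fp[\beta].
\end{equation}
Here $x$ runs over the Chern roots of the stable tangent bundle, and in the $i^{\mathrm{th}}$ factor $y$ runs over the Chern roots of $E_i$. If we set all $\beta_{0,j}=0$, the first product becomes $c(X)$. The coefficients of weight $k$ are then the numbers $\int_Xc(X)f(\bE)$ modulo $p$, where $f$ runs through a basis of the polynomials of degree $k$ in the Chern classes of $\bE$.

When $s=0$ we write $\Psi(X)$ and $\beta_j=\beta_{0,j}$. For a partition $\lambda$ of $n$, let $s_\lambda[X]$ be the Chern number of a $2n$-manifold $X$ given by the monomial symmetric function of type $\lambda$. Then
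\begin{equation}\label{slambda}
\Psi(X)=\sum_{|\lambda|=n}s_\lambda[X]\,\beta^{(\lambda)},\qquad
\beta^{(\lambda)}=\prod_{\lambda_i\geq2}\beta_{\lambda_i-1}.
\end{equation}
The monomials $\beta^{(\lambda)}$ in this sum are distinct. The weight of $\beta^{(\lambda)}$ is $n-\ell(\lambda)$, where $\ell(\lambda)$ is the number of parts. We also have $\Psi(X\times X')=\Psi(X)\Psi(X')$.

\begin{definition}\label{Mdef}
Let $d>1$ be a power of $p$. We denote by $\M_d\subset\Fp[\beta]$ the ideal generated by all powers $\omega^e$, where $e$ divides $d$ and $\omega$ is a nonconstant monomial of weight at least $d/e-1$.
\end{definition}

Since $\M_d$ is a monomial ideal, a congruence modulo $\M_d$ says that the coefficients of all monomials outside $\M_d$ agree.

\begin{lemma}\label{Mlemma}
Every monomial in $\M_d$ has weight at least $d-d/p$. If $\beta^{(\lambda)}\in\M_d$, then $|\lambda|\geq d$.
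\end{lemma}

\begin{proof}
A generator $\omega^e$ has weight at least $d-e\geq d-d/p$ if $e<d$, and weight at least $d$ if $e=d$. If $\omega^e$ divides $\beta^{(\lambda)}$, then $\lambda$ contains $e$ disjoint groups of parts, and the sum of each group exceeds the weight of $\omega$. Each of these sums is therefore at least $d/e$.
\end{proof}

\subsection{Localization at a central subgroup}

Let $Z$ be a central subgroup of $G$ of order $p$. Fix a nontrivial character $\chi$ of $Z$, and let $u=c_1(\chi)\in H^2(BZ;\Fp)$. Let $F=X^Z$, and let $E_0$ denote the normal bundle of $F$. Over $F$ we have decompositions
\begin{equation}\label{isotypical}
E_0=\bigoplus_{a=1}^{p-1}E_{0,a},\qquad E_i|_F=E_i^Z\oplus\bigoplus_{a=1}^{p-1}E_{i,a}\quad(1\le i\le s),
\end{equation}
where $Z$ acts on $E_{i,a}$ by $\chi^a$. All the summands are $G$-bundles, because $Z$ is central. The $Z$-equivariant Chern roots of $E_{i,a}$ are $y+au$, where $y$ runs over the ordinary Chern roots.

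We use the localization theorem in the following form (see \cite[Chapter 5]{AP}). For $\theta\in H_Z^*(X;\Fp)$, the equivariant integral of $\theta$ is equal to $\int_F\theta|_F/e_Z(E_0)$ in $H^*(BZ;\Fp)[u^{-1}]$, where $e_Z(E_0)=\prod_a\prod_y(y+au)$. The degree zero part of the equivariant integral is the ordinary integral. So if $\theta$ is a polynomial in equivariant Chern classes, then
\begin{equation}\label{loc}
\int_X\theta=[u^0]\int_F\frac{\theta|_F}{e_Z(E_0)}\quad\text{in }\Fp ,
\end{equation}
where $[u^0]$ denotes the constant term of a Laurent polynomial in $u$.

The next statement is the classical abelian case (\cite{tD}, \cite{Br}). We include the short proof.

\begin{proposition}\label{abelian}
If $G$ is abelian and $X^G=\varnothing$, then $\int_X\theta\equiv0\pmod p$ for every integral polynomial $\theta$ in the Chern classes of $G$-bundles over $X$.
\end{proposition}

\begin{proof}
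We use induction on $|G|$. If $G$ is trivial, then $X$ is empty. Otherwise choose $Z$ as above. By (\ref{loc}), $\int_X\theta$ is a combination of Chern numbers of the summands in (\ref{isotypical}), taken over $G$-invariant unions of components of $F$. Each $\chi^{-a}$ extends to a character of $G$. Tensoring $E_{i,a}$ with such a character makes it a $G/Z$-bundle and does not change the underlying bundle. Since $F^{G/Z}=\varnothing$, the induction hypothesis applies.
\end{proof}

\section{Twisted bundles and the equivariant index}\label{twisted}

In this section $Z$ and $\chi$ are as above, and $d>1$ is a power of $p$ with $d\le d(G,Z)$. Hence $d$ divides the dimension of every $G$-module on which $Z$ acts by a nontrivial character.

\subsection{An arithmetic lemma}

\begin{lemma}\label{arith}
Let $P\in\mathbb{Z}[z]$, and suppose that $d$ divides the coefficient of $z^j$ for every $j$ prime to $p$. If $P(z)=(z-1)^ig(z)$ with $i>0$, $g\in\mathbb{Z}[z]$ and $g(1)$ prime to $p$, then $d$ divides $i$.
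\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p^{\mathrm{th}}$ root of unity, let $\pi=\zeta-1$, and let $R=\mathbb{Z}[\zeta]/(d\pi)$. This is a local ring with maximal ideal $(\pi)$ and residue field $\Fp$. By hypothesis $P(\zeta z)=P(z)$ in $R[z]$. With $z=1+t$, this reads
\[
(\pi+\zeta t)^i\,g(\zeta+\zeta t)=t^i\,g(1+t).
\]
Since $g(\zeta)\equiv g(1)\pmod\pi$, the series $g(\zeta+\zeta t)$ is a unit of $R[[t]]$. Therefore $t^i$ divides $(\pi+\zeta t)^i$, and the coefficient $i\pi\zeta^{i-1}$ of $t^{i-1}$ vanishes in $R$. Thus $d$ divides $i$ in $\mathbb{Z}[\zeta]$, and hence in $\mathbb{Z}$.
\end{proof}

\subsection{Translation of the Chern roots}

Let $F$ be a unitary $G$-manifold of pure dimension $2m$ on which $Z$ acts trivially. We are given finitely many complex $G$-bundles $W_\nu$ of constant rank over $F$, such that $Z$ acts on $W_\nu$ by $\chi^{a_\nu}$ with $1\le a_\nu\le p-1$. We denote the Chern roots of $W_\nu$ by $y_{\nu,1},y_{\nu,2},\dots$. An \textbf{untwisted class} is a homogeneous integral polynomial in the Chern classes of $G$-bundles of constant rank on which $Z$ acts trivially.

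Let $h$ be an untwisted class, and let $f$ be a homogeneous integral polynomial in the $y_{\nu,l}$ that is symmetric in the roots of each $W_\nu$. Write $f(y+a\epsilon)$ for the result of replacing each $y_{\nu,l}$ by $y_{\nu,l}+a_\nu\epsilon$, where $\epsilon$ is an indeterminate. By homogeneity,
\begin{equation}\label{cdef}
\int_Fh\,f(y+a\epsilon)=C\,\epsilon^{i},\qquad i=\deg h+\deg f-m,
\end{equation}
for an integer $C$, which is zero if $i<0$.

\begin{proposition}\label{index}
If $0<i<d$ in \textup{(\ref{cdef})}, then $p$ divides $C$.
\end{proposition}

\begin{proof}
The unitary structure determines an invariant spin$^c$ structure on $F$, with a $G/Z$-equivariant Dirac operator $D$. The Atiyah--Singer theorem \cite{AS} gives
\[
\mathrm{ind}(D\otimes W)=\int_F\mathrm{Td}(F)\,\mathrm{ch}(W).
\]
If $W$ is a $G$-bundle on which $Z$ acts by $\chi^j$, then $Z$ acts by $\chi^j$ on the kernel and cokernel of $D\otimes W$. So the index is divisible by $d$ when $j$ is prime to $p$.

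We now lift $f$ and $h$ to $K$-theory. Write $W_\nu$ formally as a sum of line bundles $L_{\nu,l}$, and substitute $z^{a_\nu}L_{\nu,l}-1$ for $y_{\nu,l}$ in $f$. By symmetry, the result is an integral polynomial in the elements $z^{ra_\nu}\Lambda^rW_\nu$, and so it defines an element
\[
\widehat f(z)=\sum_j\widehat f_j\,z^j\in K_G(F)[z].
\]
Each $\widehat f_j$ is a difference of $G$-bundles on which $Z$ acts by $\chi^j$. The same construction with $z=1$ gives a class $\widehat h\in K_{G/Z}(F)$ such that $\mathrm{ch}(\widehat h)$ equals $h$ plus terms of higher degree. Let
\[
P(z)=\sum_j\mathrm{ind}\bigl(D\otimes\widehat h\,\widehat f_j\bigr)\,z^j\in\mathbb{Z}[z].
\]
The coefficient of $z^j$ is divisible by $d$ for $j$ prime to $p$. By the index theorem,
\[
P(\exp\epsilon)=\int_F\mathrm{Td}(F)\,\mathrm{ch}(\widehat h)\,f\bigl(\exp(y+a\epsilon)-1\bigr).
\]
Give $\epsilon$ degree one. The integrand is $h\,f(y+a\epsilon)$ plus terms of total degree greater than $m+i$, and so $P(\exp\epsilon)=C\epsilon^i+O(\epsilon^{i+1})$. Thus $P(z)=(z-1)^ig(z)$ with $g\in\mathbb{Z}[z]$ and $g(1)=C$. As $d$ does not divide $i$, Lemma \ref{arith} shows that $p$ divides $C$.
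\end{proof}

To treat all $f$ at once, introduce variables $b_{\nu,j}$ of weight $j$ for $j\geq0$, and let $b_\nu(x)=\sum_{j\geq0}b_{\nu,j}x^j$. The constant term is now also a variable. Put
\begin{equation}\label{mu}
\mu_h=\int_Fh\prod_{\nu,l}b_\nu(y_{\nu,l})\in\Fp[b].
\end{equation}
This polynomial is homogeneous with respect to weight. Let $\tau:\Fp[b]\to\Fp[b][[\epsilon]]$ be the ring homomorphism that replaces each series $b_\nu(x)$ by $b_\nu(x+a_\nu\epsilon)$, that is,
\begin{equation}\label{tau}
\tau(b_{\nu,j})=\sum_{r\geq0}\binom{j+r}{r}(a_\nu\epsilon)^r\,b_{\nu,j+r}.
\end{equation}
The coefficient in $\tau(\mu_h)$ of any monomial in the $b_{\nu,j}$ is an integral of the form (\ref{cdef}). Hence Proposition \ref{index} says that
\[
\tau(\mu_h)\equiv\mu_h\pmod{\epsilon^d}.
\]
Polynomials with this property are studied in the Appendix. By Proposition \ref{invariants} we obtain the following.

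\begin{corollary}\label{power}
We have $\mu_h=\rho^e$, where $e$ divides $d$ and $\rho\in\Fp[b]$ is homogeneous with respect to weight. Moreover, either $e=d$, or $\rho$ has weight at least $d/e-1\geq1$.
\end{corollary}

\section{The Localization Theorem}\label{mainsec}

\subsection{Reduction formula for a central subgroup}\label{redsec}

Let $X$ and $\bE$ be as in (\ref{Psi}). Let $Z$ be central of order $p$, and let $d>1$ be a power of $p$ with $d\le d(G,Z)$. We compute in the ring $A=\Fp[\beta]/\M_d$, in which each $B_i$ is a polynomial. Put
\[
q_0(x)=x^{-1}+B_0(x),\qquad q_i(x)=B_i(x)\quad(1\le i\le s).
\]
Since $1+xB_0(x)=xq_0(x)$, formula (\ref{loc}) gives
\begin{equation}\label{start}
\Psi(X,\bE)=[u^0]\int_{X^Z}\Theta\ \prod_{i=0}^s\prod_{a=1}^{p-1}\prod_{y}q_i(y+au).
\end{equation}
Here $y$ runs over the Chern roots of $E_{i,a}$, and $\Theta$ is the integrand of $\Psi(X^Z,\bE^Z)$.

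Divide $X^Z$ into the open and closed subsets on which the dimension and the ranks of all the bundles in (\ref{isotypical}) are constant. These subsets are $G$-invariant. Let $F$ be one of them. We apply Section \ref{twisted} to $F$, with $\nu=(i,a)$, $W_\nu=E_{i,a}$ and $a_\nu=a$. Define a ring homomorphism $\sigma:\Fp[b]\to A[u,u^{-1}]$ by the Taylor expansions
\[
q_i(au+y)=\sum_{j\geq0}\sigma(b_{\nu,j})\,y^j .
\]
On $F$, the class $\Theta$ is an $A$-linear combination of untwisted classes $h$, and the contribution of $h$ to (\ref{start}) is $[u^0]\sigma(\mu_h)$. We claim that
\begin{equation}\label{claim}
[u^0]\,\sigma(\mu_h)=\int_Fh\quad\text{in }A.
\end{equation}

To prove this, we record two properties of $\sigma$. First, $\sigma(b_{\nu,j})$ is an $\Fp$-linear combination of terms of three kinds: $\beta_{i,j+r}u^r$ with $r\geq0$ and $j+r\geq1$; the term $u^{-1-j}$; and, if $j=0$, the term $1$. Each of them has the form $\omega u^r$, where $\omega$ is a monomial in the $\beta$'s of weight at least $j+r$. Multiplying these terms, we find:
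\begin{enumerate}
\item[(a)] If $\rho\in\Fp[b]$ is homogeneous of weight $w$, then $[u^0]\sigma(\rho)$ is a linear combination of monomials of weight at least $w$.
\end{enumerate}
Second, if all the $\beta$'s are set equal to zero, then $\sigma(b_{\nu,j})$ becomes a polynomial in $u^{-1}$. Its constant term is $1$ for $j=0$ and $0$ for $j>0$. Let $\mathbf{1}$ denote the point with $b_{\nu,0}=1$ and $b_{\nu,j}=0$ for $j>0$. Then:
\begin{enumerate}
\item[(b)] For any $\rho\in\Fp[b]$, the element $[u^0]\sigma(\rho)$ equals $\rho(\mathbf{1})$ plus a linear combination of nonconstant monomials.
\end{enumerate}

By (\ref{mu}), the right side of (\ref{claim}) is $\mu_h(\mathbf{1})$. Write $\mu_h=\rho^e$ as in Corollary \ref{power}. Raising to the power $e$ is additive in characteristic $p$, so
\[
[u^0]\,\sigma(\mu_h)=\bigl([u^0]\,\sigma(\rho)\bigr)^e .
\]
Suppose that $e<d$. By (a), the right side is a combination of powers $\omega^e$ with $\omega$ of weight at least $d/e-1\geq1$, and these vanish in $A$. Also $\mu_h(\mathbf{1})=0$, because $\mu_h$ has positive weight. Now suppose that $e=d$. The $d^{\mathrm{th}}$ power of every nonconstant monomial vanishes in $A$, so by (b) the right side is $\rho(\mathbf{1})^d=\mu_h(\mathbf{1})$. This proves (\ref{claim}) in both cases.

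Summing over $h$ and over $F$, we arrive at the following result.

\begin{theorem}[Reduction Formula]\label{Reduction}
Let $Z$ be a central subgroup of order $p$ of the finite $p$-group $G$, and let $d>1$ be a power of $p$ with $d\le d(G,Z)$. Then for every unitary $G$-manifold $X$ and all complex $G$-bundles $\bE$ over $X$,
\[
\Psi(X,\bE)\equiv\Psi(X^Z,\bE^Z)\pmod{\M_d}.
\]
\end{theorem}

\subsection{The main theorem}

The right side of the reduction formula is again of the form (\ref{Psi}), now for the group $G/Z$, and so the formula can be iterated.

\begin{theorem}[Localization Theorem]\label{Main}
Let $N\neq1$ be a normal subgroup of the finite $p$-group $G$, and let $d>1$ be a power of $p$ with $d\le d(G,N)$. Let $X$ be a closed unitary $G$-manifold, and let $\bE=(E_1,\dots,E_s)$ be complex $G$-bundles over $X$. Then
\[
\Psi(X,\bE)\equiv\Psi(X^N,\bE^N)\pmod{\M_d},
\]
where
\begin{enumerate}
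\item $\Psi$ is the generating function \textup{(\ref{Psi})} of the Chern numbers modulo $p$;
\item $\bE^N$ consists of the bundles of $N$-invariant vectors over $X^N$;
\item $\M_d$ is the monomial ideal of Definition \ref{Mdef}.
\end{enumerate}
In particular, the congruence \textup{(\ref{simple})} holds.
\end{theorem}

\begin{proof}
We use induction on $|N|$. A nontrivial normal subgroup of a $p$-group meets the center, so $N$ contains a central subgroup $Z$ of $G$ of order $p$. A module that is nontrivial on $Z$ is nontrivial on $N$. Hence $d\le d(G,Z)$, and Theorem \ref{Reduction} applies. If $N=Z$, we are done. Otherwise $d\le d(G/Z,N/Z)$, and we apply the induction hypothesis to the unitary $G/Z$-manifold $X^Z$ and the bundles $\bE^Z$.

For the last statement, set $\beta_{0,j}=0$ for all $j$. By Lemma \ref{Mlemma}, the coefficients of weight $k<d-d/p$ on the two sides agree.
\end{proof}

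\begin{remark}
For $d=1$, the congruence (\ref{simple}) is vacuous. The condition $d(G,N)>1$ holds exactly when $N\subset[G,G]$.
\end{remark}

\begin{theorem}[Fixed Point Theorem]\label{FPT}
Let $G$ be a non-abelian finite $p$-group, and let $d=d(G)$. If $X$ is a closed unitary $G$-manifold without fixed points, then $\Psi(X,\bE)\in\M_d$ for all complex $G$-bundles $\bE$ over $X$.
\end{theorem}

\begin{proof}
Take $N=[G,G]$ in Theorem \ref{Main}. The abelian group $G/N$ acts on $X^N$ without fixed points, so $\Psi(X^N,\bE^N)=0$ by Proposition \ref{abelian}.
\end{proof}

\section{Examples and Applications}\label{examples}

\subsection{Chern numbers of the tangent bundle}

We first spell out Theorem \ref{FPT} in the case where there are no auxiliary bundles. We use the standard fact (see \cite[I.2]{Mac}) that the numbers $s_\lambda$ with $\ell(\lambda)\geq r$ have the same integral span as the Chern numbers $c_{i_1}c_{i_2}\cdots$ with $i_1\geq r$.

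\begin{corollary}\label{Chern}
Let $G$ be a non-abelian finite $p$-group with $d=d(G)$, and let $X$ be a closed unitary $G$-manifold of dimension $2n$ without fixed points. Then:
\begin{enumerate}
\item $s_\lambda[X]$ is divisible by $p$ whenever $\beta^{(\lambda)}\notin\M_d$.
\item $c_{i_1}\cdots c_{i_r}[X]$ is divisible by $p$ whenever $i_1>n-d+d/p$.
\item $s_{(k,1,\dots,1)}[X]$ is divisible by $p$ whenever $k<d$.
\item If $n<d$, then all Chern numbers of $X$ are divisible by $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{FPT} together with (\ref{slambda}). If $\ell(\lambda)>n-d+d/p$, then $\beta^{(\lambda)}$ has weight less than $d-d/p$, so (2) follows from Lemma \ref{Mlemma}. For (3), note that $\beta_{k-1}\notin\M_d$ if $2\le k<d$, and that $1\notin\M_d$. Part (4) follows from the second statement of Lemma \ref{Mlemma}.
\end{proof}

Part (4) answers the question at the end of the introduction of \cite{H2}. Parts (1)--(3) apply in all dimensions. For instance, $d(G)=p^r$ if $G$ is extraspecial of order $p^{1+2r}$.

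Theorem \ref{Main} also bounds the dimension of the fixed set from below. Suppose that $s_\lambda[X]$ is prime to $p$ and that $\beta^{(\lambda)}\notin\M_d$, where $d=d(G,N)$. Then $\beta^{(\lambda)}$ occurs in $\Psi(X^N)$. So $X^N$ has a component whose complex dimension is at least the sum of the parts $\lambda_i\geq2$.

\subsection{Sharpness of the bounds}\label{sharpsec}

Let $d=d(G,N)>1$, and let $V$ be an irreducible $G$-module of dimension $d$ that is nontrivial on $N$. Then $V^N=0$. Write $d=em$ with $m>1$. Every irreducible module of a $p$-group is induced from a linear character of a subgroup $K$. Choose a subgroup $H\supset K$ of index $e$ in $G$. Then $V$ is induced from an irreducible $H$-module $U$ of dimension $m$. Thus $V=U_1\oplus\dots\oplus U_e$ with $U_1=U$, and $G$ permutes the summands. Let
\[
Y=\mathbb{P}(U_1)\times\dots\times\mathbb{P}(U_e),\qquad E=L_1\oplus\dots\oplus L_e ,
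\]
where $L_i$ is the hyperplane bundle of the $i^{\mathrm{th}}$ factor. (A related use of Weil restriction appears in \cite{H2}.) Then $E$ is a $G$-bundle over the $G$-manifold $Y$. We have $Y^G=\varnothing$, since $H$ preserves no line in $U$. The dual $E^*$ is a subbundle of $Y\times V$, and so $E^N=0$.

Let $y_i=c_1(L_i)$. Since $m$ is a power of $p$ and $y_i^m=0$, the tangential factor $\prod_i(1+y_iB_0(y_i))^m$ in (\ref{Psi}) is equal to $1$. Therefore
\begin{equation}\label{PsiY}
\Psi(Y,E)=\beta_{1,m-1}^{\,e}.
\end{equation}

Next let $X_{d,e}=\mathbb{P}(E\oplus\mathbb{C})\to Y$. This is a projective $G$-manifold of complex dimension $d$ without fixed points. Let $x$ be the hyperplane class of the fibers. The stable tangent bundle along the fibers has Chern roots $x,x+y_1,\dots,x+y_e$. Integration over the fiber takes a series $g(x)$ to the coefficient of $x^{-1}$ in $g(x)/\bigl(x\prod_i(x+y_i)\bigr)$. Hence
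\[
\Psi(X_{d,e})=[x^{-1}]\ q_0(x)\,\Bigl([y^{m-1}]\,q_0(x+y)\Bigr)^{e}.
\]
For $j\geq-1$, the binomial coefficient $\binom{j}{m-1}$ is congruent to $1$ modulo $p$ if $j\equiv-1\pmod m$, and to $0$ otherwise. So
\[
[y^{m-1}]\,q_0(x+y)=x^{-m}+\beta_{m-1}+\beta_{2m-1}x^m+\cdots .
\]
The $e^{\mathrm{th}}$ power of this series is $x^{-d}+\beta_{m-1}^e+O(x^d)$, and we obtain
\begin{equation}\label{PsiX}
\Psi(X_{d,e})=\beta_{d-1}+\beta_{m-1}^{\,e}.
\end{equation}

\begin{theorem}\label{Sharp}
\begin{enumerate}
\item For every pair $(G,N)$ with $d=d(G,N)>1$, the congruence \textup{(\ref{simple})} fails for some $X$, $\bE$ and $f$ with $k=d-d/p$.
\item Let $G$ be non-abelian with $d=d(G)>2$. Let $n\geq d$, with $n$ even if $p=2$. Then $G$ acts without fixed points on a complex projective $n$-fold that has a Chern number $c_{i_1}\cdots c_{i_r}$ prime to $p$ with $i_1=n-d+d/p$.
\end{enumerate}
\end{theorem}

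\begin{proof}
Take $m=p$ and $e=d/p$ in the construction above.

(1) Let $X=Y$ and $f=c_e(E)^{p-1}$. Then $f$ has degree $d-d/p$, the left side of (\ref{simple}) is $1$, and the right side is $0$ because $E^N=0$.

(2) Take $N=[G,G]$. By (\ref{PsiX}), the part of $\Psi(X_{d,e})$ of lowest weight is $\beta_{p-1}^e$ if $e>1$. It is $2\beta_{p-1}$ if $e=1$, and in that case $p=d$ is odd. In both cases it is nonzero and has weight $d-d/p$. Multiply $X_{d,e}$ by copies of $\CP^1$ if $p$ is odd, or of $\CP^2$ if $p=2$, with trivial action, to reach dimension $n$. These factors have Euler characteristic prime to $p$, so $\Psi$ of the product still has a nonzero term of weight $d-d/p$. Thus some $s_\lambda$ with $\ell(\lambda)=n-d+d/p$ is prime to $p$, and hence so is some $c_{i_1}\cdots c_{i_r}$ with $i_1\geq n-d+d/p$. Equality holds by Corollary \ref{Chern}(2).
\end{proof}

\begin{example}
Let $p$ be odd, and let $S=X_{p,1}$, which is the blowup of $\CP^p$ at a point. Consider
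\[
X=S^i\times(\CP^1)^j,\qquad i\geq1,\ j\geq0 .
\]
The Euler characteristic of $X$ is divisible by $p$, and its dimension may be arbitrarily large. We claim that a non-abelian $p$-group $G$ acts without fixed points on some unitary manifold bordant to $X$ if and only if $i\geq d(G)/p$.

Let $d=d(G)$. By (\ref{PsiX}) we have $\Psi(X)=2^{i+j}\beta_{p-1}^i$. If $i<d/p$, this has weight less than $d-d/p$, so every action has a fixed point by Theorem \ref{FPT}. Conversely, take $m=p$ and $e=d/p$ above. The fiber product over $Y$ of the bundles $\mathbb{P}(L_1\oplus\mathbb{C}),\dots,\mathbb{P}(L_e\oplus\mathbb{C})$ is $S^{e}$. It carries a $G$-action covering the action on $Y$, and so it has no fixed points. If $i\geq e$, we let $G$ act trivially on the remaining factors of $X$.
\end{example}

\begin{remark}\label{notall}
By (\ref{PsiY}), the exponent $e$ and the weight $d/e-1$ in Definition \ref{Mdef} are attained for every divisor $e<d$ of $d$. We do not claim that every monomial of $\M_d$ occurs in $\Psi(X,\bE)$ for some action without fixed points. Thus there may be further Chern numbers, outside the range (\ref{chernintro}), that force a fixed point for a given group.
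\end{remark}

\subsection{Oriented manifolds}

Let $p$ be odd, and let $X$ be a closed oriented manifold of dimension $2n$. Write the total Pontryagin class formally as $\prod(1+x^2)$, and put
\[
\Psi^{\mathrm{or}}(X)=\int_X\prod_x\Bigl(1+\sum_{j\geq1}\beta_{2j-1}x^{2j}\Bigr)\in\Fp[\beta].
\]
Its coefficients span the Pontryagin numbers of $X$ modulo $p$. The monomials that occur are of the form $\beta^{(\lambda)}$, where $\lambda$ is a partition of $n$ into even parts.

\begin{theorem}\label{oriented}
Let $p$ be odd, and let $G$ be a non-abelian $p$-group with $d=d(G)$. If $G$ acts on $X$ preserving the orientation and without fixed points, then $\Psi^{\mathrm{or}}(X)\in\M_d$. In particular, if $\dim X<2d$, then all Pontryagin numbers of $X$ are divisible by $p$.
\end{theorem}

\begin{proof}
We indicate the changes in the unitary proof. Let $Z$ be central of order $p$. The normal bundle of $X^Z$ is canonically a sum of complex $G$-bundles $E_{0,a}$ with $1\le a\le(p-1)/2$. This gives $X^Z$ an invariant orientation, for which (\ref{loc}) holds. Pontryagin classes are, up to sign, Chern classes of the complexified tangent bundle. So Proposition \ref{abelian} and its proof apply to oriented manifolds.

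In Proposition \ref{index}, replace $D$ by the signature operator of $F$. Its index class has constant term $2^m$ instead of $1$ (see \cite{AS}). We get $g(1)=2^mC$, which gives the same conclusion because $p$ is odd.

In Section \ref{redsec}, take $s=0$ and $q_0(x)=x^{-1}+\sum_j\beta_{2j-1}x^{2j-1}$. Property (a) is unchanged. Property (b) holds with $\mathbf{1}$ replaced by the point $b=0$, since $q_0$ now has no constant term. Thus $[u^0]\sigma(\mu_h)=\mu_h(0)$. This equals $\int_Fh$ if $F$ has codimension zero, and it vanishes otherwise. Hence $\Psi^{\mathrm{or}}(X)$ is congruent modulo $\M_d$ to $\Psi^{\mathrm{or}}$ of the union of the components of $X$ that $Z$ fixes pointwise.

Iterating as in Theorem \ref{Main}, we reduce to the components fixed pointwise by $[G,G]$. There Proposition \ref{abelian} applies. The last statement follows from Lemma \ref{Mlemma}.
\end{proof}

\section{Appendix: Translation invariant polynomials}

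We prove here the algebraic fact used in Corollary \ref{power}. The ring $\Fp[b]$ has variables $b_{\nu,j}$, $j\geq0$, of weight $j$. The constants $a_\nu$ are nonzero in $\Fp$, and $\tau$ is defined by (\ref{tau}). We write $\partial_{\nu,j}$ for the partial derivative with respect to $b_{\nu,j}$.

\begin{lemma}\label{derivative}
Let $m$ be a power of $p$. Suppose that $\rho\in\Fp[b]$ is not a $p^{\mathrm{th}}$ power and that $\tau(\rho)\equiv\rho\pmod{\epsilon^m}$. Then $\rho$ involves a variable $b_{\nu,j}$ with $j\geq m-1$.
\end{lemma}

\begin{proof}
A polynomial over $\Fp$ all of whose partial derivatives vanish is a $p^{\mathrm{th}}$ power. So we may choose $(\nu,j)$ with $\partial_{\nu,j}\rho\neq0$ and $j$ as large as possible. Suppose that $j<m-1$, and apply $\partial_{\nu,m-1}$ to the congruence $\tau(\rho)\equiv\rho$. The right side gives zero. By the chain rule and (\ref{tau}), the left side gives
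\[
\sum_{l=0}^{j}\binom{m-1}{l}(a_\nu\epsilon)^{m-1-l}\,\tau(\partial_{\nu,l}\rho).
\]
The coefficient of $\epsilon^{m-1-j}$ in this sum is $\binom{m-1}{j}a_\nu^{m-1-j}\partial_{\nu,j}\rho$. Since $m$ is a power of $p$, we have $\binom{m-1}{j}\equiv(-1)^j\pmod p$, so this coefficient is not zero. As $m-1-j<m$, this is a contradiction.
\end{proof}

\begin{proposition}\label{invariants}
Let $d$ be a power of $p$. Suppose that $\mu\in\Fp[b]$ is homogeneous with respect to weight and that $\tau(\mu)\equiv\mu\pmod{\epsilon^d}$. Then $\mu=\rho^e$, where $e$ divides $d$, $\rho$ is homogeneous, and either $e=d$ or $\rho$ has weight at least $d/e-1$.
\end{proposition}

\begin{proof}
Let $e$ be the largest divisor of $d$ such that $\mu$ is an $e^{\mathrm{th}}$ power, say $\mu=\rho^e$. Then $\rho$ is homogeneous. If $e<d$, then $\rho$ is not a $p^{\mathrm{th}}$ power. Moreover
\[
\bigl(\tau(\rho)-\rho\bigr)^e=\tau(\mu)-\mu\equiv0\pmod{\epsilon^d}.
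\]
Since $\Fp[b]$ is a domain, it follows that $\tau(\rho)\equiv\rho\pmod{\epsilon^{d/e}}$. By Lemma \ref{derivative}, $\rho$ involves a variable of weight at least $d/e-1$.
\end{proof}

\end{document}
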